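\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\xF}{\mathbb{F}}
\newcommand{\xL}{\mathbb{L}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\xD}{\mathbb{D}}
\newcommand{\DF}{\Delta_{\xF}}
\newcommand{\DS}{\Delta_{/\xF_{*}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Map}{\mathrm{Map}}
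\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Opd}{\mathrm{Opd}_{\infty}}
\newcommand{\CSeg}{\mathrm{CSeg}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SMC}{\mathrm{SMCat}_{\infty}}
\newcommand{\CatF}{\mathrm{Cat}_{\infty/\xF_{*}}}
\newcommand{\CatInt}{\mathrm{Cat}^{\mathrm{int}}_{\infty/\xF_{*}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\isoto}{\xrightarrow{\sim}}

\title{$\infty$-Operads as Presheaves on Chains of Partial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Lurie's and Barwick's models for $\infty$-operads are equivalent. The indexing categories of the two models both lie in one category of chains of partial maps, and the comparison consists of restricting presheaves along the two inclusions. The inverses come from right Kan extensions that can be computed by hand. We also reprove Haugseng and Kock's descriptions of $\infty$-operads as symmetric monoidal $\infty$-categories.
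\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A coloured operad can be encoded by its category of operators, which lies over the category $\xF_*$ of finite pointed sets. It can also be encoded by its nerve, which records the labellings of forests by composable operations. Both encodings have homotopy-coherent versions. The first leads to Lurie's $\infty$-operads \cite{HA}, and the second to Barwick's complete Segal operads \cite{Bar}, which are presheaves on a category $\DF$ of level forests. Barwick showed that the two notions agree. Haugseng and Kock \cite{HK} found a shorter proof, which passes through a description of $\infty$-operads as symmetric monoidal $\infty$-categories.

An $\infty$-category over $\xF_*$ is also a presheaf, namely on the category $\DS$ of simplices of $\xF_*$. The difficulty is that neither indexing category contains the other. The objects of $\DS$ involve partially defined maps, which are absent from $\DF$. The morphisms of $\DF$ include inclusions of subforests, whose effect Lurie's model records only through the universal property of cocartesian morphisms. In this paper we allow both at once, and the comparison then becomes almost formal.

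\subsection{Overview}

Let $\xL$ be the category whose objects are the functors $A\colon[n]\to\xF_*$, and whose morphisms $B\to A$ consist of a map $\phi$ in $\Delta$ and a pointwise inert transformation $A\phi\to B$. It contains $\DF$ as a full subcategory and $\DS$ as a wide subcategory. Barwick's Segal and completeness conditions make sense unchanged for presheaves on $\xL$, and we write $\CSeg$ for the presheaves that satisfy them.

\begin{thm}\label{thm:main}
Restriction along the inclusions $\DS\hookrightarrow\xL\hookleftarrow\DF$ gives equivalences of $\infty$-categories
\[ \Opd \xleftarrow{\ \sim\ } \CSeg(\xL) \xrightarrow{\ \sim\ } \CSeg(\DF). \]
In particular, Lurie's and Barwick's models for $\infty$-operads are equivalent.
\end{thm}

The proof rests on two descriptions of the presheaf represented by $A\in\xL$. On trees it is the sum of the presheaves represented by the components of $A$, and this gives the equivalence on the right. On $\DS$ it is the nerve of a preorder $Q(A)$ that contains $[n]$ as a coreflective subcategory. This computes the right Kan extension to $\xL$, and a triangle identity then gives the equivalence on the left.

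\begin{remark}
Beyond basic facts about presheaves and cocartesian morphisms, we use two results: the description of $\infty$-categories as complete Segal spaces, and the existence and uniqueness of relative Kan extensions. Neither concerns operads. The other comparisons we know of need more.
\begin{itemize}
\item The proof in \cite{HK} uses the envelope adjunction, a determination of its image, a translation of that image into presheaves on an auxiliary category, and Hinich's theorem on fibrewise localizations \cite{Hin}. Barkan, Haugseng and Steinebrunner \cite{BHS} later reworked and generalized the steps concerning envelopes.
\item Blom, Loubaton and Ruit \cite{BLR} prove a comparison for all algebraic patterns, using Juran's embedding of factorization systems into double $\infty$-categories \cite{Jur}. Related results are due to Kern \cite{Kern}.
\item Hinich and Moerdijk \cite{HM} compare Lurie's model with the dendroidal one, which is equivalent to Barwick's by \cite{CHH}. Their proof uses a reconstruction theorem for $\infty$-operads from their algebras.
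\end{itemize}
The theorems of \cite{Bar} and \cite{BLR} cover other kinds of operads as well. We treat symmetric $\infty$-operads, as \cite{HK} does.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Reading a chain of pointed maps as a forest goes back to Heuts, Hinich and Moerdijk \cite{HHM}, and the passage between level forests and level trees appears in \cite{CHH}. The closest relative of our argument is \cite[\S 3]{HM}, which also builds a Lurie operad by evaluating a presheaf on these forests, and checks its axioms much as we do in \S\ref{subsec:comp}. The category $Q(A)$ is a free fibration in the sense of \cite{GHN}, taken relative to the inert maps, and its universal property is known (see \cite[\S 2.1]{BHS}). Commutative squares are used to encode cocartesian transport in \cite{Nui} and \cite{BLR}. Our contribution is the use of $\xL$, whose representable presheaves restrict to these free fibrations. The coherent comparison maps are then the unit and counit of a Kan extension, and do not have to be constructed.
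\end{remark}

Symmetric monoidal $\infty$-categories play no part in this proof. To recover the remaining theorems of \cite{HK}, we treat them separately in \S\ref{sec:env}. Say that a collection $V$ of objects in a symmetric monoidal $\infty$-category $\cC$ \emph{generates} if every object is equivalent to a finite tensor product of objects in $V$. Say that $V$ is \emph{hereditary} if, for all $x_1,\dots,x_n,y_1,\dots,y_m$ in $V$, the tensor product induces an equivalence
\begin{equation}\label{eq:her}
\coprod_{\phi\colon\mathbf{n}\to\mathbf{m}}\ \prod_{i=1}^{m}\Map_{\cC}\Big(\bigotimes_{\phi(j)=i}x_j,\ y_i\Big)\isoto\Map_{\cC}\Big(\bigotimes_{j=1}^{n}x_j,\ \bigotimes_{i=1}^{m}y_i\Big).
\end{equation}

\begin{thm}[Haugseng--Kock]\label{thm:env}
The symmetric monoidal envelope identifies $\Opd$ with each of the following:
\begin{enumerate}[(1)]
\item the full subcategory of $(\SMC)_{/\xF^{\amalg}}$ on those $\cC\to\xF$ for which the objects over $\one$ generate and are hereditary;
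\item the full subcategory of $\cS\times_{\mathrm{CMon}(\cS)}\SMC$ on those triples $(V,\cC,\Sym(V)\simeq\cC^{\simeq})$ for which $V$ is hereditary;
\item the full subcategory $\CSeg'_{\cF}(\cS)\subseteq\Fun(\cF,\cS)$ recalled in Definition~\ref{defn:F}.
\end{enumerate}
\end{thm}

Our proof of this second theorem is a condensed form of the original, with one adjunction serving for both (1) and (2).

\subsection{Notation}

\begin{itemize}
\item $\cS$ denotes the $\infty$-category of spaces, $\cP(\cC)=\Fun(\cC^{\op},\cS)$, and $\cC^{\simeq}$ is the underlying $\infty$-groupoid of $\cC$.
\item $\xF$ is a small model for the category of finite sets, closed under subsets, and $\mathbf{n}=\{1,\dots,n\}$. Discarding base points, we regard $\xF_*$ as the category of finite sets and partial maps.
\item A partial map is \emph{active} if it is defined everywhere, and \emph{inert} if each element of its target has exactly one preimage. A subset $T\subseteq S$ determines an inert map $S\to T$, denoted $\rho_t$ if $T=\{t\}$. Inert maps are epimorphisms, and if $e$ and $ge$ are inert then so is $g$.
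\item For an $\infty$-category $\cO$ over $\xF_*$, we write $\cO_S$ for its fibre at $S$ and $\Map_f(x,y)$ for the space of morphisms $x\to y$ over $f$.
\end{itemize}

\section{From Barwick's $\infty$-Operads to Presheaves on Chains}

We introduce $\xL$ in \S\ref{subsec:chains}. In \S\ref{subsec:segal} we show that complete Segal presheaves on $\DF$ extend uniquely to $\xL$.

\subsection{Chains and Trees}\label{subsec:chains}

\begin{defn}
A \emph{chain} of length $n$ is a functor $A\colon[n]\to\xF_*$, also written $(A_0\to\dots\to A_n)$. A morphism from $B\colon[m]\to\xF_*$ to $A$ is a pair $(\phi,\eta)$, where $\phi\colon[m]\to[n]$ is order-preserving and $\eta\colon A\phi\to B$ is a natural transformation with inert components. Composition is given by $(\phi,\eta)(\psi,\theta)=(\phi\psi,\theta\circ\eta\psi)$. This defines the category $\xL$. It has the following subcategories:
\begin{itemize}
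\item $\DS$ contains all chains, and the morphisms with $\eta$ invertible;
\item $\DF$ is the full subcategory on the chains of active maps;
\item $\xT\subseteq\DF$ is the full subcategory on the \emph{trees}, the chains of active maps whose last set is a singleton.
\end{itemize}
\end{defn}

\begin{remark}
The inert map $\eta_i$ amounts to an injection $B_i\hookrightarrow A_{\phi(i)}$. If $A$ and $B$ consist of active maps, then $\eta$ is natural exactly when these injections form pullback squares of sets. Hence $\DF$ is Barwick's category.
\end{remark}

\begin{defn}
Let $A$ be a chain of length $n$. A \emph{root} of $A$ at level $k$ is an element $r\in A_k$ such that $k=n$, or $A_k\to A_{k+1}$ is undefined at $r$. We put $|r|=k$. The \emph{component} $A^r$ is the tree of length $|r|$ whose $i$th set is the preimage of $r$ in $A_i$. The inclusions $[|r|]\subseteq[n]$ and $A^r_i\subseteq A_i$ define a monomorphism $A^r\to A$ in $\xL$.
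\end{defn}

Every element of every $A_i$ lies in exactly one component, found by applying the maps of the chain for as long as they are defined.

\begin{lemma}\label{lem:roots}
For a tree $B$ and a chain $A$, the map $\coprod_r\Hom_{\xL}(B,A^r)\to\Hom_{\xL}(B,A)$ is a bijection.
\end{lemma}
\begin{proof}
Let $(\phi,\eta)\colon B\to A$ be a morphism, where $B$ has length $m$. The domain of definition of $\eta_m$ is a single element $a\in A_{\phi(m)}$, which lies in a unique component $A^r$. In particular $\phi(m)\leq|r|$. By naturality, the domain of $\eta_i$ is the preimage of $a$ in $A_{\phi(i)}$, which is contained in $A^r_{\phi(i)}$. So $(\phi,\eta)$ factors uniquely through $A^r$, and through no other component.
\end{proof}

\subsection{Segal Conditions}\label{subsec:segal}

Here $\xD$ stands for either $\DF$ or $\xL$. We write $\mathrm{c}_nS$ for the constant chain of length $n$ on a set $S$.

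\begin{defn}\label{defn:cseg}
A presheaf $X\in\cP(\xD)$ is \emph{multiplicative at} a chain $A$ if $X(A)\to\prod_rX(A^r)$ is an equivalence. It is \emph{Segal at} $A$ if the map
\[ X(A)\to X^{\spn}(A):=X(A_0\to A_1)\times_{X(A_1)}\dots\times_{X(A_{n-1})}X(A_{n-1}\to A_n) \]
is an equivalence. We let $\CSeg(\xD)\subseteq\cP(\xD)$ be the full subcategory of presheaves that are Segal at all chains, multiplicative at chains of length at most $1$, and such that the Segal space $X(\mathrm{c}_\bullet\one)$ is complete in the sense of Rezk \cite{Rezk}.
\end{defn}

For $\xD=\DF$ this is Barwick's model for $\infty$-operads, in the form given in \cite[\S 4.1]{HK}.

\begin{lemma}\label{lem:segal}
A presheaf $X$ lies in $\CSeg(\xD)$ if and only if it is multiplicative at all chains, Segal at all trees, and $X(\mathrm{c}_\bullet\one)$ is complete.
\end{lemma}
\begin{proof}
Under either set of conditions, $X$ is multiplicative in length at most $1$ and Segal at trees, so we assume this. For a chain $A$ of length $n$, consider the square
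\[
\begin{tikzcd}
X(A) \arrow{r} \arrow{d} & \prod_r X(A^r) \arrow{d}{\sim} \\
X^{\spn}(A) \arrow{r} & \prod_r X^{\spn}(A^r).
\end{tikzcd}
\]
We show that the bottom map is an equivalence. It follows that the top map is an equivalence if and only if the left one is, which proves the lemma.

Let $I\subseteq[n]$ be of the form $\{i\}$ or $\{i-1,i\}$, and put $I_r=I\cap[|r|]$. The components of $A|_I$ are those of the chains $A^r|_{I_r}$ taken together. So we have equivalences
\[ X(A|_I)\isoto\prod_rX(A^r|_{I_r}), \]
natural in $I$, where a factor is a point if $I_r$ is empty. Now take the limit over $I$. For the $r$th factor, the diagram is the zigzag defining $X^{\spn}(A^r)$, continued when $|r|<n$ by
\[ X(\{r\})\xleftarrow{=}X(\{r\})\to *\leftarrow *\to\cdots. \]
This continuation does not change the limit, so we obtain the bottom map.
\end{proof}

\begin{propn}\label{propn:barwick}
Restriction gives an equivalence $\CSeg(\xL)\isoto\CSeg(\DF)$.
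\end{propn}
\begin{proof}
Right Kan extension along the full inclusion $i\colon\xT\hookrightarrow\xD$ is fully faithful. By Lemma~\ref{lem:roots} it is given by
\[ i_*Y(A)\simeq\Map_{\cP(\xT)}\big(\Hom_{\xD}(i(-),A),Y\big)\simeq\prod_rY(A^r). \]
Its image, on which the unit $X\to i_*i^*X$ is invertible, therefore consists of the presheaves that are multiplicative at all chains. Thus restriction identifies such presheaves with $\cP(\xT)$, for both choices of $\xD$, and so identifies those on $\xL$ with those on $\DF$. The other two conditions in Lemma~\ref{lem:segal} involve only chains of active maps.
\end{proof}

\section{From Presheaves on Chains to Lurie's $\infty$-Operads}

We recall Lurie's definition and two standard facts in \S\ref{subsec:lurie}. In \S\ref{subsec:inert} we show that extending an $\infty$-category over $\xF_*$ to a suitable presheaf on $\xL$ amounts to having cocartesian lifts of inert maps. The proof of Theorem~\ref{thm:main} is completed in \S\ref{subsec:comp}.

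\subsection{Lurie's $\infty$-Operads}\label{subsec:lurie}

\begin{defn}
Let $\CatInt\subseteq\CatF$ be the subcategory whose objects have all cocartesian lifts of inert maps, and whose morphisms preserve these lifts. The lifts are again called \emph{inert}. The $\infty$-category $\Opd$ is the full subcategory of $\CatInt$ on those $\cO$ that satisfy the following conditions.
\begin{enumerate}[(O1)]
\item For every $S$, transport along the maps $\rho_s$ is an equivalence $\cO_S\to\prod_{s\in S}\cO_{\{s\}}$.
\item For $f\colon S\to T$, $x\in\cO_S$ and $y\in\cO_T$, composition with the inert morphisms $y\to y_t$ over $\rho_t$ is an equivalence $\Map_f(x,y)\to\prod_{t\in T}\Map_{\rho_tf}(x,y_t)$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rmk:cores}
Condition (O2) for $f=\id$ makes the functor in (O1) fully faithful. It is therefore enough to impose (O1) on underlying $\infty$-groupoids.
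\end{remark}

\begin{lemma}\label{lem:nerve}
The functor $\CatF\to\cP(\DS)$ that takes $\cO$ to $A\mapsto\Map_{/\xF_*}([n],\cO)$ is fully faithful. Its image consists of the presheaves $Y$ that are Segal at all chains and have $Y(\mathrm{c}_\bullet S)$ complete for every $S$.
\end{lemma}
\begin{proof}
The nerve $\cC\mapsto\Map([\bullet],\cC)$ identifies $\infty$-categories with complete Segal spaces \cite{Rezk,JT}. Let $R$ be the nerve of $\xF_*$. Its category of elements is $\DS$, so passing to fibres is an equivalence $\cP(\Delta)_{/R}\simeq\cP(\DS)$ \cite[Corollary 5.1.6.12]{HTT}. For $Z\to R$, the Segal maps and the completeness map of $Z$ lie over those of $R$, which are equivalences. They are therefore equivalences if and only if they are so on all fibres, and these are the stated conditions.
\end{proof}

From now on we identify an $\infty$-category over $\xF_*$ with its presheaf on $\DS$.

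\begin{lemma}\label{lem:extend}
Let $p\colon\cO\to\xF_*$ and $q\colon\cK\to\xF_*$ be functors, and let $\cK_0\subseteq\cK$ be a coreflective full subcategory with counits $c_k\colon k_0\to k$. Suppose $p$ has all cocartesian lifts of the maps $q(c_k)$. Then restriction to $\cK_0$ is an equivalence from the space of functors $\cK\to\cO$ over $\xF_*$ that take every $c_k$ to a cocartesian morphism, to the space $\Map_{/\xF_*}(\cK_0,\cO)$.
\end{lemma}
\begin{proof}
By \cite[Proposition 4.3.2.15]{HTT}, restriction identifies the $p$-left Kan extensions from $\cK_0$ with those functors $F\colon\cK_0\to\cO$ over $\xF_*$ for which each diagram $(\cK_0)_{/k}\to\cO$ has a $p$-colimit over the cone given by $q$. Since $c_k$ is terminal in $(\cK_0)_{/k}$, such a $p$-colimit is just a cocartesian lift of $q(c_k)$ with source $F(k_0)$ \cite[Example 4.3.1.4 and Proposition 4.3.1.7]{HTT}.
\end{proof}

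We will also use the cancellation property of cocartesian morphisms: if $u$ is cocartesian, then $v$ is cocartesian if and only if $vu$ is \cite[Proposition 2.4.1.7]{HTT}.

\subsection{Inert Morphisms via Presheaves}\label{subsec:inert}

Write $j\colon\DS\hookrightarrow\xL$ for the inclusion, and $h_A\in\cP(\xL)$ for the presheaf represented by $A$.

\begin{defn}
For an inert map $e\colon S\to T$, let $\lambda_e\colon(S\xrightarrow{e}T)\to(S)$ be the morphism in $\xL$ with $\phi=(0,0)$ and $\eta=(\id_S,e)$. If $X\in\cP(\xL)$ and $x\in X(S)$, then $\lambda_e^*x\in X(S\to T)$ is an edge over $e$ with source $x$. We call an edge \emph{standard} if it is equivalent to one of this form.

Let $\Fib(\xL)\subseteq\cP(\xL)$ be the full subcategory on those $X$ for which $j^*X$ is an $\infty$-category over $\xF_*$ in which all standard edges are cocartesian.
\end{defn}

Every map of presheaves preserves standard edges. If $X\in\Fib(\xL)$, then $j^*X$ has cocartesian lifts of inert maps, and by the uniqueness of such lifts its inert morphisms are exactly the standard edges. We therefore have a functor $j^*\colon\Fib(\xL)\to\CatInt$.

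\begin{defn}
For a chain $A$ of length $n$, let $Q(A)$ be the category of pairs $(i,e)$ with $i\in[n]$ and $e\colon A_i\to S$ inert. A morphism $(i,e)\to(i',e')$ consists of an inequality $i\leq i'$ and a commutative square
\[
\begin{tikzcd}
A_i \arrow{r} \arrow{d}[swap]{e} & A_{i'} \arrow{d}{e'} \\
S \arrow{r} & S'.
\end{tikzcd}
\]
The bottom row defines a functor $Q(A)\to\xF_*$. A morphism is \emph{vertical} if $i=i'$, in which case it lies over an inert map. We write $s_A\colon[n]\to Q(A)$ for the functor $i\mapsto(i,\id)$.
\end{defn}

\begin{remark}\label{rmk:Q}
A functor $[m]\to Q(A)$ is the same as a chain $B$ of length $m$ with a morphism $B\to A$ in $\xL$. This identifies the category of simplices of $Q(A)$ with the category of elements of $j^*h_A$. Hence
\[ j^*h_A\simeq Q(A), \]
naturally in $A$. Here $\id_A$ corresponds to $s_A$, and the standard edges of $h_A$ correspond to the vertical morphisms.
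\end{remark}

The key step is the following.

\begin{propn}\label{propn:key}
The functor $j^*\colon\Fib(\xL)\to\CatInt$ is an equivalence.
\end{propn}
\begin{proof}
Let $\cO\in\CatInt$. By Remark~\ref{rmk:Q}, its right Kan extension along $j$ is
\[ j_*\cO(A)\simeq\Map_{/\xF_*}(Q(A),\cO), \]
and the counit $j^*j_*\cO\to\cO$ is restriction along $s_A$. Let $N\cO(A)\subseteq j_*\cO(A)$ consist of the functors that take vertical morphisms to inert ones. The functors $Q(B)\to Q(A)$ induced by morphisms in $\xL$ preserve vertical morphisms, so $N\cO$ is a subpresheaf. It is functorial in $\cO\in\CatInt$.

There is exactly one morphism $(i,\id)\to(i',e)$ if $i\leq i'$, and none otherwise. So $s_A$ is fully faithful with right adjoint $(i,e)\mapsto i$, and the counits are the vertical morphisms $(i,\id)\to(i,e)$. By cancellation, a functor that takes these to inert morphisms does so for all vertical morphisms. Lemma~\ref{lem:extend} now shows that the counit of $j^*\dashv j_*$ restricts to an equivalence
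\[ \epsilon\colon j^*N\cO\isoto\cO. \]
For $F\in N\cO(S)$, it takes the standard edge $\lambda_e^*F$ to the image under $F$ of the vertical morphism $(0,\id)\to(0,e)$, which is inert. Hence $N\cO\in\Fib(\xL)$, and $\epsilon$ is a natural equivalence $j^*N\simeq\id$.

Now let $X\in\Fib(\xL)$. The unit $X\to j_*j^*X$ takes $x\colon h_A\to X$ to $j^*x\colon Q(A)\to j^*X$. This functor takes vertical morphisms to standard edges, which are inert, so the unit factors through a natural map
\[ u\colon X\to Nj^*X. \]
The triangle identity gives $\epsilon\circ j^*u\simeq\id$, so $j^*u$ is an equivalence. Since $\DS$ contains every object of $\xL$, the map $u$ is an equivalence too. Thus $N$ is inverse to $j^*$.
\end{proof}

\begin{remark}\label{rmk:transport}
For a morphism of the form $(\id,\eta)\colon B\to A$, the map $N\cO(A)\to N\cO(B)$ is cocartesian transport along $\eta$. Indeed, let $F\in N\cO(A)$ correspond to $x=Fs_A\colon[n]\to\cO$. Its image corresponds to $i\mapsto F(i,\eta_i)$, and the vertical morphisms $(i,\id)\to(i,\eta_i)$ give a transformation from $x$ to this functor with inert components.
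\end{remark}

\subsection{Comparison}\label{subsec:comp}

It remains to match the Segal conditions with Lurie's axioms. When $X\in\cP(\xL)$ and $f$ is a partial map, we write $X(f)$ for the value of $X$ at the corresponding chain of length $1$, and $X(f)_x$ for the space of edges over $f$ with source $x$.

\begin{lemma}\label{lem:cocart}
$\CSeg(\xL)$ is contained in $\Fib(\xL)$.
\end{lemma}
\begin{proof}
Let $X\in\CSeg(\xL)$. By Lemma~\ref{lem:segal} we have $X(\mathrm{c}_\bullet S)\simeq\prod_{S}X(\mathrm{c}_\bullet\one)$, which is complete. So $j^*X$ is an $\infty$-category over $\xF_*$ by Lemma~\ref{lem:nerve}.

Let $\ell=\lambda_e^*x\colon x\to x'$ be a standard edge over $e\colon S\to T$. To see that it is cocartesian, we must show for each $f\colon T\to U$ that composition with $\ell$ is an equivalence $\ell^*\colon X(f)_{x'}\to X(fe)_x$. (On fibres over $z\in X(U)$ this is the map $\Map_f(x',z)\to\Map_{fe}(x,z)$.)

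The morphism $\kappa\colon(T\to U)\to(S\to U)$ with $\phi=\id$ and $\eta=(e,\id)$ gives a commutative square, whose vertical maps take sources:
\[
\begin{tikzcd}
X(fe) \arrow{r}{\kappa^*} \arrow{d} & X(f) \arrow{d} \\
X(S) \arrow{r} & X(T).
\end{tikzcd}
\]
The components of $(S\to U)$ are those of $(T\to U)$, together with a tree $(\{s\})$ for each $s\in S$ at which $e$ is undefined. The same holds for $(S)$ and $(T)$. By multiplicativity, both horizontal maps are projections that forget the same factors $X(\{s\})$. The square is thus a pullback, and $\kappa^*\colon X(fe)_x\to X(f)_{x'}$ is an equivalence.

Next consider $\sigma\colon(S\to T\to U)\to(S\to U)$ with $\phi=(0,0,1)$ and $\eta=(\id,e,\id)$. Its restrictions to the edges $01$, $12$ and $02$ are, respectively, $\lambda_e$ followed by the inclusion of $(S)$, the morphism $\kappa$, and the identity. So $\sigma^*w$ is a $2$-simplex exhibiting $w$ as the composite of $\ell$ and $\kappa^*w$, naturally in $w\in X(fe)_x$. This gives $\ell^*\kappa^*\simeq\id$, and hence $\ell^*$ is an equivalence.
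\end{proof}

\begin{lemma}\label{lem:axioms}
For $\cO\in\CatInt$, the presheaf $X=N\cO$ lies in $\CSeg(\xL)$ if and only if $\cO$ is an $\infty$-operad.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nerve}, $X$ is Segal at all chains and $X(\mathrm{c}_\bullet\one)$ is complete. Only multiplicativity in lengths $0$ and $1$ is in question, and we compute the relevant maps with Remark~\ref{rmk:transport}. In length $0$ the condition is (O1) on underlying $\infty$-groupoids. We may assume that this holds.

For $f\colon S\to T$, put $S_t=f^{-1}(t)$ and let $S'$ be the set where $f$ is undefined. We have a commutative square
\[
\begin{tikzcd}
X(f) \arrow{r} \arrow{d} & \prod_{t\in T}X(S_t\to\{t\})\times\prod_{s\in S'}X(\{s\}) \arrow{d} \\
X(S)\times X(T) \arrow{r}{\sim} & \prod_{t\in T}\big(X(S_t)\times X(\{t\})\big)\times\prod_{s\in S'}X(\{s\}).
\end{tikzcd}
\]
So $X$ is multiplicative at $f$ if and only if, for all $(x,y)$, the map on fibres
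\[ \Map_f(x,y)\to\prod_{t\in T}\Map_{S_t\to\{t\}}(x_{S_t},y_t) \]
is an equivalence. Here $x\to x_{S_t}$ is the inert morphism over $S\to S_t$. Composing with it identifies the $t$th factor with $\Map_{\rho_tf}(x,y_t)$, and the displayed map with the one in (O2). Remark~\ref{rmk:cores} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cocart} and \ref{lem:axioms}, the equivalence of Proposition~\ref{propn:key} restricts to an equivalence $\CSeg(\xL)\isoto\Opd$. The other equivalence is Proposition~\ref{propn:barwick}.
\end{proof}

\begin{remark}
The equivalence is explicit in both directions. A Lurie operad $\cO$ goes to the presheaf $A\mapsto\Map_{/\xF_*}([n],\cO)$ on $\DF$. A Barwick operad $X$ goes to the $\infty$-category whose space of simplices over $A\colon[n]\to\xF_*$ is $\prod_rX(A^r)$. Since $\CSeg(\xL)$ is defined by locality with respect to a set of maps, it also follows that $\Opd$ is presentable.
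\end{remark}

\section{From Lurie's $\infty$-Operads to Symmetric Monoidal $\infty$-Categories}\label{sec:env}

We now prove Theorem~\ref{thm:env}. In \S\ref{subsec:pairs} we apply Lemma~\ref{lem:extend} once more, to describe $\infty$-operads by hereditary generating collections. The three descriptions are deduced in \S\ref{subsec:three}.

\subsection{Envelopes and Hereditary Pairs}\label{subsec:pairs}

We view a symmetric monoidal $\infty$-category $\cC$ as an $\infty$-operad $\cC^{\otimes}\to\xF_*$ that is a cocartesian fibration. Morphisms in $\SMC$ preserve all cocartesian morphisms.

\begin{notation}
Let $p\colon\cO\to\xF_*$ be an $\infty$-operad. Its \emph{envelope} $\Env(\cO)$ is the pullback of $p$ along the source functor on the full subcategory of active maps in $\Fun([1],\xF_*)$. Its objects are thus pairs $(x,\alpha)$ with $\alpha\colon p(x)\to S$ active, and it maps to $\xF_*$ by taking $S$.

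We use the following description from \cite[\S 2.2.4]{HA}. The envelope is a symmetric monoidal $\infty$-category, and a morphism in it is cocartesian exactly when its image in $\cO$ is inert. Its fibre at $S$ is $\cO^{\act}\times_{\xF}\xF_{/S}$, where $\cO^{\act}=\cO\times_{\xF_*}\xF$. The tensor product on $\cO^{\act}$ is concatenation. In particular $\Env(\xF_*)$ is $\xF^{\amalg}$, the category of finite sets under disjoint union.
\end{notation}

\begin{defn}
A \emph{pair} $(\cC,V)$ is a symmetric monoidal $\infty$-category $\cC$ with a union of components $V\subseteq\cC^{\simeq}$. Morphisms of pairs are symmetric monoidal functors that preserve the chosen objects. Let $\Her$ be the full subcategory of pairs for which $V$ generates and is hereditary. We write $\cC_V\subseteq\cC^{\otimes}$ for the full suboperad on the objects of $V$.
\end{defn}

\begin{propn}\label{propn:pairs}
The functor $E\colon\cO\mapsto(\Env(\cO),\cO_{\one}^{\simeq})$ is an equivalence $\Opd\isoto\Her$.
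\end{propn}
\begin{proof}
The functor $\iota\colon\cO\to\Env(\cO)$, $x\mapsto(x,\id)$, is fully faithful and preserves inert morphisms. It has the right adjoint $(x,\alpha)\mapsto x$, whose counits $(x,\id)\to(x,\alpha)$ are cocartesian. By Lemma~\ref{lem:extend}, any functor $\cO\to\cC^{\otimes}$ over $\xF_*$ extends uniquely to a functor $F$ on $\Env(\cO)$ that takes the counits to cocartesian morphisms.

If $F$ is symmetric monoidal, then $F\iota$ preserves inert morphisms. The converse follows by cancellation, applied to the naturality square of the counit at a cocartesian morphism $(x,\alpha)\to(x',\alpha')$. So $E$, as a functor to pairs, is left adjoint to $(\cC,V)\mapsto\cC_V$. The unit is an equivalence, since the image of $\iota$ consists of the $(x,\alpha)$ with $\alpha$ bijective, which are the tuples of objects of $\cO_{\one}$. Thus $E$ is fully faithful.

The pair $E(\cO)$ lies in $\Her$. Indeed, $\cO_{\one}^{\simeq}$ generates by (O1), and on the summand indexed by $\phi$ the map \eqref{eq:her} is inverse to the equivalence
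\[ \Map_\phi(x,y)\isoto\prod_i\Map_{\rho_i\phi}(x,y_i)\simeq\prod_i\Map_{\cO^{\act}}(x_{\phi^{-1}(i)},y_i) \]
supplied by (O2).

Finally let $(\cC,V)\in\Her$. The counit $(\cC_V)^{\act}\to\cC$ takes $(x_1,\dots,x_n)$ to $\bigotimes_jx_j$, so it is essentially surjective. On spaces of maps into a single object of $V$ it is an equivalence, by the universal property of the cocartesian morphism $(x_1,\dots,x_n)\to\bigotimes_jx_j$. It is symmetric monoidal, and \eqref{eq:her} holds in both its source and its target, so it is fully faithful. Hence it is an equivalence of pairs.
\end{proof}

\subsection{Three Descriptions of $\infty$-Operads}\label{subsec:three}

\begin{defn}[{\cite[\S 3.4]{HK}}]\label{defn:F}
Let $\cF\to\xF_*\times\Delta^{\op}$ be the left fibration classified by the nerve $(S,[m])\mapsto\Map([m],\xF_{/S})$ of $\xF^{\amalg}$. A functor $\cF\to\cS$ is the same as a functor $\xF_*\times\Delta^{\op}\to\cS$ with a map to this nerve. Let $\CSeg_{\cF}(\cS)$ consist of those that are commutative monoids in complete Segal spaces. As in Lemma~\ref{lem:nerve}, this amounts to Segal and completeness conditions on the fibres, and $\CSeg_{\cF}(\cS)\simeq(\SMC)_{/\xF^{\amalg}}$. The full subcategory $\CSeg'_{\cF}(\cS)$ consists of those functors that moreover invert the morphisms over $(\alpha,\id)$ for all active $\alpha$.
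\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
(1) Since $\xF_*$ is the terminal $\infty$-operad, $(\xF^{\amalg},\{\one\})$ is terminal in $\Her$, so $\Her$ is equivalent to its slice over this pair. For an object $(\cC,V)$ of the slice, a tensor product of $k$ objects of $V$ lies over $\mathbf{k}$. As $V$ generates, it consists of exactly the objects over $\one$. Every functor over $\xF$ preserves those objects, so the slice is the $\infty$-category in (1).

(2) The space $V$ is a union of components of the free commutative monoid $\Sym(V)\simeq\coprod_nV^{n}_{h\Sigma_n}$. The space of morphisms of triples from $(V,\cC)$ to $(W,\cD)$ is
\[ \Map_{\SMC}(\cC,\cD)\times_{\Map(V,\cD^{\simeq})}\Map(V,W), \]
which is the space of morphisms of pairs. So the $\infty$-category in (2) is the full subcategory of $\Her$ on the pairs for which $\Sym(V)\to\cC^{\simeq}$ is an equivalence. This includes every $E(\cO)$. Indeed, $\Sym(\cO_{\one}^{\simeq})\to(\cO^{\act})^{\simeq}$ lies over $\Sym(*)\simeq\xF^{\simeq}$, and its fibre at $\mathbf{n}$ is the concatenation map $(\cO_{\one}^{\simeq})^n\to\cO_{\mathbf{n}}^{\simeq}$, an equivalence by (O1).

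(3) Comparing fibres, $\cC\to\xF$ lies in $\CSeg'_{\cF}(\cS)$ if and only if the functor
\[ \cC^{\otimes}_S\to\cC^{\otimes}_T\times_{\xF_{/T}}\xF_{/S} \]
is an equivalence for every active $S\to T$. (This is the equifibered condition of \cite{BHS}.) It holds for envelopes, by the description of their fibres.

Conversely, suppose it holds. Then the tensor product gives equivalences $\cC^{m}\simeq\cC\times_{\xF}\xF_{/\mathbf{m}}$. For $x$ over $\mathbf{m}$, the preimage of $(x,\id)$ expresses $x$ as a tensor product of objects over $\one$, so these objects generate. For $x_j$ and $y_i$ over $\one$ and $\phi\colon\mathbf{n}\to\mathbf{m}$, the morphisms $(\bigotimes_jx_j,\phi)\to(\bigotimes_iy_i,\id)$ are the morphisms of $\cC$ over $\phi$. Full faithfulness therefore says that \eqref{eq:her} is an equivalence over each $\phi$. So $\cC\to\xF$ lies in the $\infty$-category in (1).
\end{proof}

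\end{document}
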